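\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\po}{\partial\Omega}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Convexity and perturbation of elliptic measure\\ on chord arc domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Milakis, Pipher and Toro that, on a chord arc domain, the elliptic measure of a small Carleson perturbation of a divergence form operator satisfies a reverse H\"older inequality with respect to the unperturbed measure. The proof is a pointwise comparison of two solutions, obtained from one integration by parts and the maximum principle. It uses no tent spaces, square function estimates, maximal functions or stopping times.
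\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the elliptic measures $\omega_0$ and $\omega_1$ of two operators $L_i=\dv A_i\nabla$ with bounded measurable coefficients in a chord arc domain. The main theorem of Milakis, Pipher and Toro \cite{mpt} says that if $A_1-A_0$ is small in a Carleson norm formed with the Green function and elliptic measure of $L_0$, then $\omega_1$ belongs to the reverse H\"older class $B_2(\omega_0)$. Our purpose is to give a simpler proof.

Carleson conditions on the difference of the coefficients were introduced by Dahlberg \cite{d}. The $B_2$ theorem on Lipschitz domains is due to R.~Fefferman, Kenig and Pipher \cite{fkp}. They consider solutions $u_0$ and $u_1$ with the same boundary values. A stopping time argument bounds the nontangential maximal function of $u_1-u_0$ by the square function of $u_1$, and a second argument bounds the square function in return. This scheme was carried to chord arc domains in \cite{mpt}, along with a theory of tent spaces. Small perturbations on more general domains are treated in \cite{chm} and \cite{ahmt}, and the same scheme is followed in the recent work of Akman and Hofmann \cite{ah} on drifts.

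For large perturbations a simpler method was found by Cavero, Hofmann, Martell and Toro \cite{chmt} and developed by Feneuil and Poggi \cite{fp}. It proves Carleson measure estimates for bounded solutions and then applies a criterion for $A_\infty$. That criterion does not prescribe the reverse H\"older exponent.

We compare a different pair of solutions. Given $f>0$ on the boundary, let $u$ be the $L_1$-solution with data $f$, and let $h$ be the $L_0$-solution with data $f^2$. By duality and a change of pole, the $B_2$ condition follows from the pointwise inequality
\[
u\le C\sqrt h .
\]
To prove it we apply Green's formula for $L_0$ to $u^{3/2}$. Convexity produces a term of favorable sign which absorbs the gradient of $u$, so that no estimate for $\nabla u$ is ever needed. What remains is a Green potential of $u^{3/2}$. By the maximum principle, the same potential of $h^{3/4}$ is at most a small multiple of $h^{3/4}$. Hence the finite number $K=\max u^{3/2}/h^{3/4}$ satisfies $K\le C+K/2$.

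The ingredients have precedents. The closest are in \cite{chmt} and \cite{fp}, where the equation for $L_1$ is integrated against the Green function of $L_0$ to estimate square functions. Powers of solutions are used by Dindo\v s, Petermichl and Pipher \cite{dpp} in their $p$-adapted square function. Smallness of a Green potential in the supremum norm is Khasminskii's condition \cite{kh}, and Proposition \ref{pointwise} is an analytic counterpart of the reverse H\"older inequality for exponentials of $BMO$ martingales \cite{ka}. The perturbation theorems proved here are known, and the contribution is the argument.

Section \ref{prelim} states the theorem and the classical facts that we quote, each of which concerns a single operator. The proof occupies Sections \ref{potentials}--\ref{small}. Section \ref{large} replaces the power by a logarithm and recovers the large perturbation theorem of \cite{mpt} as well.

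\section{Preliminaries}\label{prelim}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded non-tangentially accessible (NTA) domain in the sense of \cite{jk}, and $0\in\Omega$. For $X\in\Omega$ let $\delta(X)=\operatorname{dist}(X,\po)$, let $Q_X$ be a boundary point nearest to $X$, and put
\[
B_X=B(X,\delta(X)/4),\qquad 2B_X=B(X,\delta(X)/2).
\]
For $Q\in\po$ we write $\Delta=\Delta(Q,r)=B(Q,r)\cap\po$ and $T(\Delta)=\overline B(Q,r)\cap\Omega$. If $r<\diam\Omega$, then $X_\Delta$ denotes a corkscrew point, so that $X_\Delta\in B(Q,r)\cap\Omega$ and $\delta(X_\Delta)$ is comparable to $r$.

\begin{defn}
The domain $\Omega$ is a chord arc domain (CAD) if, in addition, the restriction $\sigma$ of $\mathcal H^{n-1}$ to $\po$ satisfies $C^{-1}r^{n-1}\le\sigma(\Delta(Q,r))\le Cr^{n-1}$ for $Q\in\po$ and $0<r<\diam\Omega$.
\end{defn}

\begin{defn}
Let $\mu,\nu$ be finite measures on $\po$ and let $1<q<\infty$. We write $\mu\in B_q(\nu)$ if $d\mu=k\,d\nu$ and, for all surface balls $\Delta$,
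\[
\Big(\fint_\Delta k^q\,d\nu\Big)^{1/q}\le C\fint_\Delta k\,d\nu .
\]
\end{defn}

We consider operators $L=\dv A\nabla$, where $A$ is real, symmetric and measurable, and $\lambda|\xi|^2\le A(X)\xi\cdot\xi\le\Lambda|\xi|^2$. Solutions are weak solutions. The solution with data $f\in C(\po)$ is $u(X)=\int f\,d\omega^X$, where the probability measure $\omega^X$ is the elliptic measure with pole $X$.

Given two such operators $L_0$ and $L_1$, let $\omega_i^X$ be their elliptic measures, let $\omega_i=\omega_i^0$, and let $G_0$ be the Green function of $L_0$. Set
\[
E=A_1-A_0,\qquad a(X)=\sup_{2B_X}|E|,
\]
and
\begin{equation}\label{eps}
\varepsilon=\sup_{\Delta}\bigg\{\frac1{\omega_0(\Delta)}\int_{T(\Delta)}\frac{a(Y)^2}{\delta(Y)^2}\,G_0(0,Y)\,dY\bigg\}^{1/2}.
\end{equation}
The supremum is over radii $r<\diam\Omega$. Letting $r\uparrow\diam\Omega$ shows that it does not change if all radii are allowed.

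The case $q=2$ of the next theorem is \cite[Theorem 2.5]{fkp} for Lipschitz domains and \cite[Theorem 2.9]{mpt} for CADs. For other exponents, and for boundaries which are not Ahlfors regular, see \cite{ahmt}. Neither extension costs anything in our proof.

\begin{thm}\label{main}
Let $\Omega$ be a bounded CAD, or any bounded NTA domain, and let $1<q<\infty$. There is $\varepsilon_0>0$ such that $\varepsilon\le\varepsilon_0$ implies $\omega_1\in B_q(\omega_0)$.
\end{thm}

All constants, including $\varepsilon_0$ and the $B_q$ constant, depend only on $n$, $\lambda$, $\Lambda$, the exponents, the NTA character of $\Omega$, and the ratio $\diam\Omega/\delta(0)$. (The position of the pole also enters the constants in \cite[Section 7]{mpt}.) The symbols $\lesssim$ and $\simeq$ refer to such constants.

Besides the maximum principle and Harnack's inequality, we use the following three classical lemmas about one operator $L$, with Green function $G$ and elliptic measure $\omega=\omega^0$. They go back to \cite{lsw}, \cite{gw}, \cite{cfms} and \cite{jk}. See \cite[Chapter 1]{ke}, or \cite{dfm} for a treatment which includes $n=2$.

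\begin{lemma}\label{green}
\begin{itemize}
\item[(i)] The solution with Lipschitz data belongs to $W^{1,2}(\Omega)\cap C(\overline\Omega)$.
\item[(ii)] $G$ is positive and symmetric, and $G(X,\cdot)$ is a solution in $\Omega\setminus\{X\}$ which vanishes continuously on $\po$. If $\varphi$ is bounded with compact support in $\Omega$, then $v=\int G(\cdot,Y)\varphi(Y)\,dY$ belongs to $W^{1,2}_0(\Omega)\cap C(\overline\Omega)$, vanishes on $\po$, and solves $-Lv=\varphi$.
\item[(iii)] For $Y,Z\in\overline{2B_X}$ we have $G(Y,Z)\simeq|Y-Z|^{2-n}$ if $n\ge3$, and $G(Y,Z)\simeq\log(2\delta(X)/|Y-Z|)$ if $n=2$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{holder}
There is $\alpha>0$ with the following property. If $v\ge0$ is a solution in $B(Q,r)\cap\Omega$ which vanishes continuously on $\Delta(Q,r)$, then
\[
v(X)\lesssim\big(|X-Q|/r\big)^\alpha\sup_{B(Q,r)\cap\Omega}v,\qquad X\in B(Q,r)\cap\Omega .
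\]
\end{lemma}

\begin{lemma}\label{cfms}
\begin{itemize}
\item[(i)] The measure $\omega$ is doubling.
\item[(ii)] For all $Y\in\Omega$ we have $\omega(\Delta(Q_Y,\delta(Y)))\lesssim\delta(Y)^{n-2}G(0,Y)$. The two sides are comparable if $\delta(Y)\le\delta(0)/2$.
\item[(iii)] For every surface ball $\Delta$ and Borel set $F\subset\Delta$ we have $\omega^{X_\Delta}(F)\simeq\omega(F)/\omega(\Delta)$.
\end{itemize}
\end{lemma}

Lemma \ref{cfms} is often stated only at scales small compared with $\delta(0)$. At the other scales it follows from Harnack's inequality and Lemma \ref{green}(iii), because then $\omega(\Delta)\simeq1$ and the points involved are joined to $0$ by Harnack chains of bounded length.

\section{Green potentials in NTA domains}\label{potentials}

In this section we study the operator
\[
P\varphi(X)=\int_\Omega G_0(X,Y)\,\varphi(Y)\,\frac{a(Y)^2}{\delta(Y)^2}\,dY,\qquad\varphi\ge0,
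\]
and the number
\[
\kappa=\sup_\Omega P1 .
\]
Let $P_j\varphi$ be the same integral restricted to $\{\delta>1/j\}$. Then $P_j\varphi\uparrow P\varphi$, and Lemma \ref{green}(ii) applies to $P_j\varphi$ whenever $\varphi$ is bounded.

We first show that the Carleson condition controls $\kappa$. This is analogous to the conformally invariant description of Carleson measures in the disc \cite[Chapter VI]{ga}.

\begin{lemma}\label{kappa}
We have $\kappa\lesssim\varepsilon^2$.
\end{lemma}

\begin{proof}
Let $X\in\Omega$, $M\ge2$ and $\Delta=\Delta(Q_X,M\delta(X))$. By Lemma \ref{cfms}(i) and (ii),
\begin{equation}\label{lower}
\delta(X)^{2-n}\le C_M\,\frac{G_0(0,Y)}{\omega_0(\Delta)},\qquad Y\in\overline{2B_X}.
\end{equation}
If $Y\in B_X$ then $X\in2B_Y$, so $|E(X)|\le a(Y)$. Hence \eqref{lower} with $M=2$ and \eqref{eps} give
\[
|E(X)|^2\lesssim\int_{B_X}\frac{a(Y)^2}{\delta(Y)^2}\,\delta(X)^{2-n}\,dY\lesssim\varepsilon^2 .
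\]
Since $X$ is arbitrary, $a\lesssim\varepsilon$ in $\Omega$.

Now let $\kappa_j=\sup_\Omega P_j1$, which is finite. Split the integral defining $P_j1(X)$ over the sets $2B_X$, $T(\Delta)\setminus2B_X$ and $\Omega\setminus T(\Delta)$.

The first part is at most $C\varepsilon^2$, because $a\lesssim\varepsilon$ and $\int_{2B_X}G_0(X,Y)\,dY\lesssim\delta(X)^2$ by Lemma \ref{green}(iii).

For the second part, Lemma \ref{green}(iii) and \eqref{lower} give
\[
G_0(X,Y)\le C_M\,\frac{G_0(0,Y)}{\omega_0(\Delta)}
\]
for $Y\in\partial(2B_X)$. Both sides vanish on $\po$, and the right side tends to $+\infty$ at $0$. By the maximum principle the inequality holds in $\Omega\setminus2B_X$. So the second part is at most $C_M\varepsilon^2$, by \eqref{eps}.

The third part is the value at $X$ of $P_j\chi_{\Omega\setminus T(\Delta)}$. This function is an $L_0$-solution in $B(Q_X,M\delta(X))\cap\Omega$, vanishes on $\po$, and is at most $\kappa_j$. By Lemma \ref{holder} its value at $X$ is at most $CM^{-\alpha}\kappa_j$.

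Fix $M$ so that $CM^{-\alpha}\le1/2$. Taking the supremum in $X$ gives $\kappa_j\le C\varepsilon^2+\kappa_j/2$. Thus $\kappa_j\le2C\varepsilon^2$, and we let $j\to\infty$.
\end{proof}

Next we pass from constants to small powers of positive solutions. The integration over levels is the one in Kolmogorov's inequality, with the maximum principle in place of a weak type estimate.

\begin{lemma}\label{power}
Suppose that $\kappa<\infty$. If $h\in C(\overline\Omega)$ is a positive $L_0$-solution and $0<\theta<1$, then
\[
P(h^\theta)\le\frac{\kappa}{1-\theta}\,h^\theta\quad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
For $t>0$ let $v_t=P_j\chi_{\{h>t\}}$. Then $v_t\le\kappa$, $v_t$ vanishes on $\po$, and $L_0v_t=0$ in the open set $D=\{X\in\Omega:h(X)<t\}$. Every point of $\partial D$ lies on $\po$ or satisfies $h=t$. Hence $v_t\le\kappa h/t$ on $\partial D$, and so in $D$ by the maximum principle. Therefore $v_t\le\kappa\min(1,h/t)$ in all of $\Omega$, and
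\[
P_j(h^\theta)=\int_0^\infty\theta t^{\theta-1}v_t\,dt
\le\kappa\int_0^\infty\theta t^{\theta-1}\min(1,h/t)\,dt
=\frac{\kappa}{1-\theta}\,h^\theta .
\]
Let $j\to\infty$.
\end{proof}

\section{Convex functions of solutions}\label{convex}

This section contains the only step which uses the equation for $L_1$. Let $\Phi$ be one of the following two functions on $(0,\infty)$, and put $\Psi=(\Phi')^2/\Phi''$:
\[
\Phi(t)=t^p\ \ (p>1),\quad\Psi(t)=\frac p{p-1}\,t^p;
\qquad\qquad
\Phi(t)=-\log t,\quad\Psi(t)=1 .
\]
Only the first is needed for Theorem \ref{main}.

\begin{lemma}\label{key}
Let $f>0$ be Lipschitz on $\po$. Let $u$ be the $L_1$-solution with data $f$, and let $w$ be the $L_0$-solution with data $\Phi(f)$. Then for every $X\in\Omega$,
\begin{equation}\label{keyineq}
\fint_{B_X}\Phi(u)\le\fint_{B_X}w+C\fint_{B_X}P(\Psi(u)).
\end{equation}
\end{lemma}

\begin{proof}
Let $g(Y)=\fint_{B_X}G_0(Z,Y)\,dZ$. By Lemma \ref{green}(ii), $g$ is positive in $\Omega$, belongs to $W_0^{1,2}(\Omega)\cap C(\overline\Omega)$, and satisfies
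\begin{equation}\label{geq}
\int_\Omega A_0\nabla\phi\cdot\nabla g=\fint_{B_X}\phi,\qquad\phi\in W^{1,2}_0(\Omega).
\end{equation}
Since $\min f\le u\le\max f$, the functions $\Phi(u)-w$ and $\Phi'(u)g$ belong to $W^{1,2}(\Omega)\cap C(\overline\Omega)$. They vanish on $\po$, so they belong to $W^{1,2}_0(\Omega)$. Testing $L_1u=0$ with the second gives
\[
\int_\Omega\Phi'(u)\,A_1\nabla u\cdot\nabla g=-\int_\Omega g\,\Phi''(u)\,A_1\nabla u\cdot\nabla u .
\]
Use the first in \eqref{geq}. As $\int_\Omega A_0\nabla w\cdot\nabla g=0$ and $A_0=A_1-E$, we obtain
\begin{align}
\fint_{B_X}(\Phi(u)-w)&=\int_\Omega\Phi'(u)\,A_0\nabla u\cdot\nabla g\notag\\
&\le\int_\Omega\Big(-\lambda g\,\Phi''(u)|\nabla u|^2+|\Phi'(u)|\,|E|\,|\nabla u|\,|\nabla g|\Big)\notag\\
&\le\frac1{4\lambda}\int_\Omega\Psi(u)\,|E|^2\,\frac{|\nabla g|^2}{g}.\label{square}
\end{align}
The last line comes from completing the square in $|\nabla u|$.

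It remains to replace $|\nabla g|$ by $g/\delta$. Let $W_Y=B(Y,\delta(Y)/20)$. We claim that for all $Y\in\Omega$,
\begin{equation}\label{claim}
g\simeq g(Y)\ \text{ on }W_Y,\qquad\fint_{W_Y}\frac{|\nabla g|^2}{g^2}\lesssim\frac1{\delta(Y)^2}.
\end{equation}
If $2W_Y$ does not meet $B_X$, then $L_0g=0$ in $2W_Y$ and the first assertion is Harnack's inequality. Otherwise $|X-Y|<\delta(X)/4+\delta(Y)/10$. This gives $\delta(Y)<3\delta(X)/2$ and $W_Y\subset2B_X$, and on $2B_X$ we have $g\simeq\delta(X)^{2-n}$ by Lemma \ref{green}(iii).

The second assertion is Moser's logarithmic estimate \cite{mo}. Take $\eta\in C_c^\infty(2W_Y)$ with $\eta\ge0$, $\eta=1$ on $W_Y$ and $|\nabla\eta|\lesssim1/\delta(Y)$. The right side of \eqref{geq} is nonnegative for $\phi=\eta^2/g$, so
\[
\lambda\int\eta^2\frac{|\nabla g|^2}{g^2}\le2\Lambda\int\eta\,|\nabla\eta|\,\frac{|\nabla g|}{g}.
\]
The Cauchy--Schwarz inequality now proves \eqref{claim}.

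A point $Z$ lies in $W_Y$ whenever $|Y-Z|<\delta(Z)/21$, and then $|W_Y|\simeq\delta(Z)^n$. So Fubini's theorem gives $\int_\Omega\psi\lesssim\int_\Omega\big(\fint_{W_Y}\psi\big)\,dY$ for all $\psi\ge0$. On $W_Y$ we have $|E|\le a(Y)$, and $\Psi(u)\simeq\Psi(u(Y))$ by Harnack's inequality. Together with \eqref{claim}, this yields
\[
\int_\Omega\Psi(u)\,|E|^2\,\frac{|\nabla g|^2}{g}
\lesssim\int_\Omega\Psi(u(Y))\,\frac{a(Y)^2}{\delta(Y)^2}\,g(Y)\,dY
=\fint_{B_X}P(\Psi(u)).
\]
Inserting this in \eqref{square} proves \eqref{keyineq}.
\end{proof}

\section{The reverse H\"older inequality for small perturbations}\label{small}

We now combine Lemmas \ref{power} and \ref{key} into the pointwise comparison described in the introduction.

\begin{prop}\label{pointwise}
Let $1<s<\infty$. There are $\kappa_0>0$ and $C$ such that, if $\kappa\le\kappa_0$, then
\begin{equation}\label{compare}
\int_{\po}f\,d\omega_1^X\le C\Big(\int_{\po}f^s\,d\omega_0^X\Big)^{1/s}
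\end{equation}
for every $X\in\Omega$ and every bounded Borel function $f\ge0$.
\end{prop}

\begin{proof}
By approximation in $L^s(\omega_0^X+\omega_1^X)$, it suffices to treat positive Lipschitz functions $f$. Put $p=(1+s)/2$ and $\theta=p/s$, so that $p>1$ and $0<\theta<1$. Let $u$ be the $L_1$-solution with data $f$, and let $w$ and $h$ be the $L_0$-solutions with data $f^p$ and $f^s$. Since $u$ and $h$ are continuous and positive on $\overline\Omega$,
\[
K=\max_{\overline\Omega}\,u^p/h^\theta<\infty .
\]
Jensen's inequality gives $w\le h^\theta$, and Lemma \ref{power} gives
\[
P(u^p)\le K\,P(h^\theta)\le\frac{\kappa K}{1-\theta}\,h^\theta .
\]
Apply Lemma \ref{key} with $\Phi(t)=t^p$, and Harnack's inequality to $u$ and $h$. For every $X\in\Omega$,
\[
u(X)^p\lesssim\fint_{B_X}u^p\lesssim(1+\kappa K)\fint_{B_X}h^\theta\lesssim(1+\kappa K)\,h(X)^\theta .
\]
Thus $K\le C_0(1+\kappa K)$, with $C_0$ independent of $f$. If $\kappa\le\kappa_0=1/(2C_0)$, then $K\le2C_0$. This says that $u\le(2C_0)^{1/p}h^{1/s}$, which is \eqref{compare}.
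\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s=q/(q-1)$. By Lemma \ref{kappa} we may choose $\varepsilon_0$ so that $\varepsilon\le\varepsilon_0$ implies $\kappa\le\kappa_0$. Taking $X=0$ and $f=\chi_F$ in \eqref{compare} shows that $\omega_1\ll\omega_0$. Write $d\omega_1=k\,d\omega_0$.

Given a surface ball $\Delta$, apply \eqref{compare} to $f\chi_\Delta$ with $X=X_\Delta$. By Lemma \ref{cfms}(iii), used for both operators,
\[
\frac1{\omega_1(\Delta)}\int_\Delta fk\,d\omega_0\lesssim\Big(\fint_\Delta f^s\,d\omega_0\Big)^{1/s}
\]
for all bounded Borel $f\ge0$. By duality,
\[
\Big(\fint_\Delta k^q\,d\omega_0\Big)^{1/q}\lesssim\frac{\omega_1(\Delta)}{\omega_0(\Delta)}=\fint_\Delta k\,d\omega_0 .\qedhere
\]
\end{proof}

\begin{remark}
Of the three quoted lemmas, the proof of Proposition \ref{pointwise} uses only Lemma \ref{green}. For $n\ge3$ the proposition therefore holds in every bounded domain which is regular for the Dirichlet problem, with $\kappa_0$ and $C$ depending only on $n,\lambda,\Lambda$ and $s$.
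\end{remark}

\section{Large perturbations on CADs}\label{large}

Lemma \ref{key} also applies without smallness. For doubling measures $\mu,\nu$ on $\po$, write $\mu\in A_\infty(\nu)$ if for each $\eta>0$ there is $t>0$ such that
\[
\nu(F)\le t\,\nu(\Delta)\quad\Longrightarrow\quad\mu(F)\le\eta\,\mu(\Delta)
\]
for all surface balls $\Delta$ and Borel sets $F\subset\Delta$. This is an equivalence relation, and it holds if and only if $\mu\in B_q(\nu)$ for some $q>1$; see \cite{cf} and \cite[Chapter I]{st}.

The first theorem below was proved in \cite{ahmt} by extrapolation of Carleson measures; see also \cite{fp}. The second is \cite[Theorem 8.1]{mpt}, with the Carleson condition in the form given in Section 2 of that paper. Our use of the logarithm is related to the entropy estimates for Fokker--Planck equations in \cite{brs}.

\begin{thm}\label{ainfty}
Let $\Omega$ be a bounded NTA domain. If $\varepsilon<\infty$, then $\omega_1\in A_\infty(\omega_0)$. In particular $\omega_0$ and $\omega_1$ are mutually absolutely continuous.
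\end{thm}

\begin{thm}\label{surface}
Let $\Omega$ be a bounded CAD, and suppose that
\begin{equation}\label{carl}
\sup_\Delta\frac1{\sigma(\Delta)}\int_{T(\Delta)}\frac{a(Y)^2}{\delta(Y)}\,dY<\infty .
\end{equation}
If $\omega_0\in A_\infty(\sigma)$, then $\omega_1\in A_\infty(\sigma)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{ainfty}]
By Lemma \ref{kappa}, $\kappa<\infty$. Let $f\ge1$ be Lipschitz. Lemma \ref{key} with $\Phi=-\log$ gives $\fint_{B_X}(-w)\le\fint_{B_X}\log u+C\kappa$. Here $-w\ge0$ is the $L_0$-solution with data $\log f$, so Harnack's inequality for $-w$ and $u$ yields
\[
\int_{\po}\log f\,d\omega_0^X\lesssim1+\kappa+\log\int_{\po}f\,d\omega_1^X .
\]
By approximation in $L^1(\omega_0^X+\omega_1^X)$, this holds for all bounded Borel $f\ge1$. If $t>0$ and $\omega_1^X(F)\le t$, the choice $f=1+\chi_F/t$ gives
\[
\omega_0^X(F)\lesssim\frac{1+\kappa}{\log(1+1/t)} .
\]
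Taking $X=X_\Delta$ and using Lemma \ref{cfms}(iii), we get $\omega_0\in A_\infty(\omega_1)$. The theorem follows by symmetry of the relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
By Theorem \ref{ainfty} and transitivity, it suffices to show that $\varepsilon<\infty$. Choose $q>1$ with $\omega_0\in B_q(\sigma)$, and write $d\omega_0=k_0\,d\sigma$. In this proof constants may also depend on the $B_q$ constant and on \eqref{carl}. Put $d\mu=a^2\delta^{-1}dY$ on $\Omega$ and
\[
H\varphi(Y)=\delta(Y)^{1-n}\int_{B(Y,2\delta(Y))}|\varphi|\,d\sigma .
\]
Carleson's embedding theorem says that $H$ is bounded from $L^q(\sigma)$ to $L^q(\mu)$. Indeed, $H$ is bounded on $L^\infty$. If $H\varphi(Y)>t$, then by \eqref{carl}
\[
\mu\big(B(Y,10\delta(Y))\big)\lesssim\delta(Y)^{n-1}\le\frac1t\int_{B(Y,2\delta(Y))}|\varphi|\,d\sigma .
\]
So Vitali's covering lemma gives the weak type $(1,1)$ bound, and we interpolate.

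Let $\Delta=\Delta(Q,r)$ and $\Omega'=\{Y\in\Omega:\delta(Y)\le\delta(0)/2\}$. For $Y\in T(\Delta)\cap\Omega'$, Lemma \ref{cfms}(ii) gives $G_0(0,Y)/\delta(Y)\lesssim H(k_0\chi_{3\Delta})(Y)$. By H\"older's inequality, the embedding, the $B_q$ condition and doubling,
\[
\int_{T(\Delta)\cap\Omega'}\frac{a^2}{\delta^2}\,G_0(0,Y)\,dY
\lesssim\sigma(\Delta)^{1-1/q}\Big(\int_{3\Delta}k_0^q\,d\sigma\Big)^{1/q}
\lesssim\omega_0(\Delta).
\]
The set $T(\Delta)\setminus\Omega'$ is empty unless $r>\delta(0)/2$, and then $\omega_0(\Delta)\simeq1$. The integral over this set is at most $C\delta(0)^{-2}\int_\Omega G_0(0,Y)\,dY$, which is finite and independent of $\Delta$. Hence $\varepsilon<\infty$.
\end{proof}

\end{document}
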